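\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}[theorem]{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Nonlinear potential estimates for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $u$ be an $\R^N$-valued $k$-form in a domain of $\R^n$ such that $f=\delta(a(x)|du|^{p-2}du)$ is a measure. We bound $|du|^{p-1}$ pointwise by the linear Riesz potential of $|f|$. For $k=n-2$, which includes the $p$-curl system in three dimensions, the bound holds for every $p\ge2$ and Dini continuous $a$. For $1\le k\le n-3$ it holds for $p>\max\{n-k,4-\frac4{k+2}\}$ and Lipschitz $a$. In the same ranges we solve the constant coefficient system in $\R^n$ for every finite coclosed measure, and we prove a nonlinear Bourgain--Brezis inequality. We also show that, unlike for scalar functions, the potential estimate is false if $1\le k\le n-2$ and $p<2-\frac1{k+1}$.
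\end{abstract}

\section{Introduction}
This article deals with pointwise estimates for the quasilinear system
\begin{equation}\label{system}
\delta\left(a(x)|du|^{p-2}du\right)=f\qquad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$ is open, $u$ is an $\R^N$-valued $k$-form, $a:\Omega\to[\gamma,L]$ with $\gamma>0$, and $f$ is a coclosed $k$-form whose coefficients are merely Radon measures.

\paragraph*{} For $f=0$ and constant $a$, the H\"older continuity of $du$ is due to Uhlenbeck \cite{Uh} and Hamburger \cite{Ha}. Sil \cite{Sil} proved that $du$ is continuous if $a$ is Dini continuous and $f\in L^{(n,1)}$, extending the nonlinear Stein theorem of Kuusi--Mingione \cite{KM2} to forms. Lee--Ok--Pyo \cite{LOP} obtained the optimal integrability of $du$ for $f\in L^m$ with $\max\{1,\frac{np}{np-n+p}\}<m<n$. In both works $f$ belongs to the dual of the energy space. The methods of Iwaniec--Scott--Stroffolini \cite{ISS} reach exponents slightly below the natural one.

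\paragraph*{Potential estimates for $k=0$} For functions, the Stein theorem is one consequence of a much stronger fact, namely the estimate
\begin{equation}\label{riesz}
|du(x)|^{p-1}\le c\,\mathbf I_1^f(x,R)+c\fint_{B(x,R)}|du|^{p-1},\qquad
\mathbf I_1^f(x,R):=\int_0^R\frac{|f|(B(x,\rho))}{\rho^{n-1}}\,\frac{d\rho}{\rho}.
\end{equation}
For $p\ge2$, Kuusi--Mingione proved it for equations in \cite{KM1} and for systems in \cite{KM3}. For equations it holds for all $1<p<2$ as well, with a different exponent in the last term, by Duzaar--Mingione \cite{DM}, Dong--Zhu \cite{DZ} and Nguyen--Phuc \cite{NP}. See \cite{CKW,DKM} for recent developments. For $k=n-1$, \eqref{system} prescribes the full gradient of the flux and \eqref{riesz} is elementary. For $1\le k\le n-2$ and $p\ne2$, we are not aware of any previous result on \eqref{riesz}.

\paragraph*{Lack of truncations} If $p<n$, solutions with measure data can have infinite energy. For $k=0$ one overcomes this by testing with a truncation $T(u)$, since the chain rule gives $\langle\nabla u,\nabla T(u)\rangle\ge0$. For forms there is no such rule: $dT(u)$ involves all of $\nabla u$, and $\langle du,dT(u)\rangle$ has no sign. Nor can one write $f=\delta F$ and appeal to $L^r$ estimates far below the natural exponent. These fail already for $k=0$, as Schikorra \cite{Sch} showed following Colombo--Tione \cite{CT}.

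\paragraph*{Potential estimates for forms} By a \emph{weak solution} we mean a distributional solution $u\in W^{1,p}_{loc}$. Following \cite{BG,KM3}, we call $u\in W^{1,1}_{loc}$ a \emph{limit solution} of \eqref{system} if there are weak solutions $u_i$ with measure data $f_i$ such that $du_i\to du$ in $L^{p-1}_{loc}$, $f_i\to f$ as distributions, and $\limsup_i|f_i|(B)\le|f|(\overline B)$ for every ball $B\Subset\Omega$. Every weak solution with measure datum is a limit solution. Our main result is the following.

\begin{theorem}[Riesz potential estimate]\label{main}
Let $n\ge3$ and $N\ge1$. Suppose that one of the following holds:
\begin{itemize}
\item[(H1)] $k=n-2$, $p\ge2$, and $a$ is Dini continuous;
\item[(H2)] $1\le k\le n-3$, $p>\max\{n-k,\,4-\frac4{k+2}\}$, and $a$ is Lipschitz.
\end{itemize}
There exist $c=c(n,N,k,p,\gamma,L)$ and a radius $R_0>0$, depending also on the modulus of continuity of $a$, such that every limit solution of \eqref{system} has the following properties.
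\begin{itemize}
\item[(i)] If $B(x,R)\Subset\Omega$, $R\le R_0$ and $\mathbf I_1^f(x,R)<\infty$, then $x$ is a Lebesgue point of $|du|^{p-2}du$ and \eqref{riesz} holds. For constant $a$ one can take $R_0=\infty$.
\item[(ii)] If $\mathbf I_1^f(\cdot,R)\to0$ locally uniformly as $R\to0$, then $du$ is continuous.
\end{itemize}
\end{theorem}

The condition on $p$ in (H2) is just $p>n-k$, unless $k=n-3$ and $n\ge6$. Under (H1) or (H2), part (ii) contains the continuity theorem of \cite{Sil}. Part (i) shows that $f\in L^m_{loc}$ implies $|du|^{p-1}\in L^{nm/(n-m)}_{loc}$ in the whole range $1<m<n$.

\paragraph*{Existence and Bourgain--Brezis estimates} For $k\ge1$ the constraint $\delta f=0$ carries cancellations that $|f|$ does not see. For $p=2$ they lead to the endpoint estimates of Bourgain--Brezis \cite{BB} and Hernandez--Spector \cite{HS}. Our method retains these cancellations. Let $I_t=(-\Delta)^{-t/2}$.

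\begin{theorem}\label{existence}
Let $a\equiv1$ and assume (H1) or (H2). There is $s\in(0,1)$ with the following property. For every finite coclosed measure $f$ on $\R^n$, system \eqref{system} has a coclosed limit solution in $\R^n$ such that
\begin{gather}
|du|^{p-1}\le c_t\,I_t\big(|I_{1-t}f|\big)\le c_t\,I_1|f|\quad\text{a.e., for every }t\in(s,1),\label{cancel}\\
\big\||du|^{p-1}\big\|_{L^{(\frac n{n-1},1)}(\R^n)}\le c\,|f|(\R^n).\label{bb}
\end{gather}
Both estimates also hold for every weak solution with $du\in L^p(\R^n)$.
\end{theorem}

\paragraph*{Failure for small $p$} The lack of truncations is not only a technical obstacle.

\begin{theorem}\label{failure}
Let $1\le k\le n-2$, $N\ge1$, $a\equiv1$ and $1<p<2-\frac1{k+1}$. There are no constants $c,R_0>0$ such that \eqref{riesz} holds for all $R\le R_0$, a.e.\ $x$, and all weak solutions with measure data. This remains so if the last term of \eqref{riesz} is replaced by $c(\fint_{B(x,R)}|du|^p)^{(p-1)/p}$. If $n=k+2$, then \eqref{bb} also fails for a weak solution with $du\in L^p(\R^n)$.
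\end{theorem}

Thus \eqref{riesz} holds for $(n-2)$-forms in all dimensions $n\ge3$ \emph{if and only if} $p\ge2$. For vector fields in $\R^3$ we obtain a nonlinear version of the Biot--Savart bound.

\begin{corollary}
Let $\Omega\subset\R^3$ be open, $p\ge2$, $a$ Dini continuous and $f$ a divergence free measure. Every limit solution of $\curl(a(x)|\curl u|^{p-2}\curl u)=f$ satisfies
\[
|\curl u(x)|^{p-1}\le c\int_{B(x,R)}\frac{d|f|(y)}{|x-y|^2}+c\fint_{B(x,R)}|\curl u|^{p-1}
\]
for $R\le R_0$ and a.e.\ $x$ with $B(x,R)\Subset\Omega$. The estimate is false for $p<3/2$.
\end{corollary}

\paragraph*{} Our results leave a gap between the ranges of Theorems \ref{main} and \ref{failure}. It contains the linear case $p=2$ for $k\le n-3$, where \eqref{riesz} is classical.

\begin{openquestion}
Does \eqref{riesz} hold for all $p>2$ when $1\le k\le n-3$? For which $p\in[3/2,2)$ does it hold when $n=3$ and $k=1$?
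\end{openquestion}

\paragraph*{} We finally describe the proof. We write $f=\delta F$ with $F\in W^{s,1}$ and split $F$ into dyadic scales. The main step, Proposition \ref{compact}, says that solutions with small $F$ are close to $p$-harmonic forms, with no assumption on the size of their energy. It rests on two different mechanisms.

For $k=n-2$, the Hodge dual of the flux is a gradient up to an error of size $|F|$. We shift its potential by a random multiple of a function adapted to $F$, after which truncations hardly see the error. Averaging over a shift recalls the projection argument of Hardt--Lin \cite{HL}. The remaining steps of this case use ideas of Boccardo--Gallou\"et \cite{BG} and Dolzmann--Hungerb\"uhler--M\"uller \cite{DHM}.

For $k\le n-3$ we cut each dyadic piece of $F$ at a height depending on its scale. The low parts are removed by monotonicity. The high parts are enclosed in a barrier, above which we use Uhlenbeck's Bochner-type argument \cite{Uh} for a power $|du|^{\theta(p-1)}$ with $\theta<1$. This needs a refined Kato inequality; see \cite{CGH,GMM} for related ones. The two requirements on the height are compatible under (H2).

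The overall plan of harmonic approximation, linearization and excess decay is that of Kuusi--Mingione \cite{KM3}.

\section{Preliminary material and notation}
\subsection{Notation}
All forms are $\R^N$-valued, and vectors are identified with $1$-forms. We write $d=\sum_jdx^j\wedge\partial_j$, and $\delta=-\sum_jdx^j\ip\partial_j$ is its formal adjoint. For $\xi\in\R^n$ and a form $y$ of degree $m$,
\begin{equation}\label{algebra}
\begin{gathered}
|\xi\wedge y|^2+|\xi\ip y|^2=|\xi|^2|y|^2,\\
\sum_j|dx^j\wedge y|^2=(n-m)|y|^2,\qquad\sum_j|dx^j\ip y|^2=m|y|^2.
\end{gathered}
\end{equation}
We set
\[
q=\frac p{p-1},\qquad b=p-1,\qquad A(y)=|y|^{p-2}y,\qquad\omega=du,\qquad\sigma=A(\omega).
\]
Closed forms in $L^p$ have local potentials in $W^{1,p}$ \cite{IL}, so we also refer to $\omega$ as a weak solution. A closed form $\omega\in L^p_{loc}$ with $\delta A(\omega)=0$ is called \emph{$p$-harmonic}.

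The mean over a ball $B$ is $(\cdot)_B$, and $tB$ is the concentric dilate. We denote by $\varpi$ a nondecreasing modulus of continuity of $a$ with $\int_0^1\varpi(\rho)\,d\rho/\rho<\infty$. Under (H2) we always take $\varpi(\rho)=\rho\operatorname{Lip}(a)$. Except in Section \ref{counter}, we assume (H1) or (H2).

\subsection{Choice of exponents}
Under (H1) we fix $s\in(q-1,1)$ if $p>2$, and $s=1/2$ if $p=2$. Under (H2) we fix $\theta=1-\frac1b-\theta'>0$, with $\theta'>0$ so small that
\begin{equation}\label{theta}
b^2\theta'<\min\Big\{p-n+k,\ p-4+\frac4{k+2}\Big\}.
\end{equation}
Since $b(1-\theta)>1$, we can then fix $s\in(0,1)$ and $\kappa$ with
\begin{equation}\label{kappa}
\frac{2-s}{1-\theta}<\kappa<sb.
\end{equation}
In both cases we fix $1<r_0<r<\min\{q,\frac n{n-s}\}$.

\subsection{The size of the datum}
For a ball $B$ of radius $\rho$ and a distribution $f$, let
\[
[F]_B=\int_B\int_B\frac{|F(x)-F(y)|}{|x-y|^{n+s}}\,dx\,dy,\qquad
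D(f;B)=\rho^{s-n}\inf\{[F]_B:\delta F=f\text{ in }B\}.
\]
Recall that $\|F-(F)_{B_1}\|_{L^{n/(n-s)}(B_1)}\le c[F]_{B_1}$. The rescaling $\lambda^{-1/b}\omega(x_0+\rho\,\cdot)$ takes solutions in $B(x_0,\rho)$ to solutions in $B_1$. It divides both $\sigma$ and $D$ by $\lambda$.

Let $U$ be convex, $0<t\le1$, and suppose $|K(x,y)|+|x-y||\nabla_xK(x,y)|\le c|x-y|^{t-n}$ on $U\times U$. Then
\begin{equation}\label{kernel}
\int_U\frac{|K(x,y)-K(x',y)|}{|x-x'|^{n+s}}\,dx'\le c\,|x-y|^{t-s-n}.
\end{equation}
To see this, use the gradient bound where $|x-x'|<|x-y|/2$ and the size bound elsewhere.

\begin{lemma}\label{measure}
If $f$ is a coclosed measure in $B_\rho$, then $D(f;B_\rho)\le c\rho^{1-n}|f|(B_\rho)$.
\end{lemma}
\begin{proof}
Let $\rho=1$. The measure $g=*f$ is a closed form of degree $m=n-k$. Average Poincar\'e's homotopy formula over its centre with a density $\varphi\in C_c^\infty(B_1)$, as in \cite{IL}. This gives $g=dTg$, where
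\[
Tg(x)=\int_{B_1}\Big(\int_0^\infty\tau^{m-1}(1+\tau)^{n-m}\varphi(y+\tau(y-x))\,d\tau\Big)(x-y)\ip g(dy).
\]
The identity extends to measures by mollification, because $Tg(x)$ involves $g$ only on the convex hull of $x$ and $\operatorname{supp}\varphi$. Only $\tau\le2/|x-y|$ contributes, so \eqref{kernel} applies with $t=1$. Since $s<1$, integration in $x$ gives $[Tg]_{B_1}\le c|f|(B_1)$. Take $F=\pm*Tg$.
\end{proof}

\subsection{Regularity for the constant coefficient system}
Let $\omega$ be $p$-harmonic and $V=|\omega|^{(p-2)/2}\omega$. By \cite[Theorem 4.1]{Ha} (see also \cite[Section 2.6]{Sil}), there are $c$ and $\beta\in(0,1)$ such that, for concentric balls $B_\rho\subset B_R$ compactly contained in the domain,
\begin{equation}\label{hamburger}
\fint_{B_\rho}|V-(V)_{B_\rho}|^2\le c\Big(\frac\rho R\Big)^{2\beta}\fint_{B_R}|V-(V)_{B_R}|^2.
\end{equation}
For a ball $B$ of radius $\rho$ we write $\|\Theta\|_{\beta,B}=\sup_B|\Theta|+\rho^\beta[\Theta]_{C^{0,\beta}(B)}$.

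\begin{lemma}\label{homogeneous}
If $\omega$ is $p$-harmonic in $B$ and $z$ is a constant form, then
\[
\|A(\omega)-z\|_{\beta,\frac12B}\le c\fint_B|A(\omega)-z|.
\]
\end{lemma}
\begin{proof}
We have $A(\omega)=|V|^{1-2/p}V$, and we write $z=|V_0|^{1-2/p}V_0$. By \eqref{hamburger} and Campanato's theorem, $\|V-V_0\|_{\beta,\frac12B'}\le c(\fint_{B'}|V-V_0|^2)^{1/2}$ for all balls $B'\Subset B$. The usual interpolation argument lowers the exponent, so $\|V-V_0\|_{\beta,\frac12B}\le cS$ with $S=\fint_B|V-V_0|$. Hence $\|A(\omega)-z\|_{\beta,\frac12B}\le c\Psi(S)$, where $\Psi(t)=(|V_0|^{1-2/p}+t^{1-2/p})t$. Since $\Psi$ is convex and $\Psi(|V-V_0|)$ is comparable to $|A(\omega)-z|$, Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{smooth}
If $\omega\in L^p_{loc}$ is closed and $\delta A(\omega)$ is smooth, then $\omega$ is continuous, and it is smooth on $\{\omega\ne0\}$.
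\end{lemma}
\begin{proof}
By \cite[Theorem 2]{Sil}, $\omega$ is locally H\"older continuous when $p\ge2$ and the datum is bounded. So locally $\omega=du$ with $\delta u=0$ and $\nabla u$ H\"older continuous. Where $du\ne0$, the operator $\delta A(du)+d\delta u$ has a smooth nonlinearity, and by \eqref{algebra} it satisfies the Legendre--Hadamard condition. Difference quotients and Schauder estimates give smoothness.
\end{proof}

\section{Riesz potential estimate for forms}
\subsection{Splitting the datum}
\begin{lemma}\label{split}
Let $\Sigma\in L^q(B_1)$ and $D(\delta\Sigma;B_1)<\eps$. There are $M\in\mathbb N$, a form $P_*$ with $\|P_*\|_{L^q(B_{1/2})}\le\eps$, smooth forms $P_m$ and smooth functions $G_m>0$ such that, in $B_{1/2}$,
\begin{gather*}
\delta\Sigma=\delta\Big(P_*+\sum_{m=0}^MP_m\Big),\qquad|P_m|+2^{-m}|\nabla P_m|\le cG_m,\\
|\nabla G_m|\le2^mG_m,\qquad\int G_m\le c\,\eps\,2^{-ms}.
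\end{gather*}
The constant $c$ does not depend on $M$.
\end{lemma}
\begin{proof}
Take $F$ with $\delta F=\delta\Sigma$, $(F)_{B_1}=0$ and $[F]_{B_1}\le\eps$. Set
\[
h(y)=\eps+\int_{B_1}\frac{|F(y)-F(y')|}{|y-y'|^{n+s}}\,dy',\qquad
G_m(x)=2^{m(n-s)}\int_{B_1}e^{-\sqrt{1+4^m|x-y|^2}}\,h(y)\,dy.
\]
The last two properties are immediate.

Let $\varphi$ be a mollifier supported in $B_{1/8}$ and $\varphi_m=2^{mn}\varphi(2^m\cdot)$. Put $P_0=F*\varphi_0$ and $P_m=F*(\varphi_m-\varphi_{m-1})$. For $m\ge1$ the kernel has mean zero, so with $B'=B(x,2^{-m-2})$,
\[
|P_m(x)|+2^{-m}|\nabla P_m(x)|\le c\fint_{B'}\fint_{B'}|F(y)-F(y')|\le c\,2^{m(n-s)}\int_{B'}h\le cG_m(x).
\]
For $m=0$ use $\|F\|_{L^1}\le c\int h$. Finally take $P_*=\Sigma-\Sigma*\varphi_M$ with $M$ large, and note that $\delta(\Sigma*\varphi_M)=\delta(F*\varphi_M)$ in $B_{1/2}$.
\end{proof}

\subsection{Compactness without energy bounds}
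\begin{proposition}\label{compact}
Let $p>2$. Let $\omega_i\in L^p(B_1)$ be closed, $\sigma_i=A(\omega_i)$ and $\delta(a_i\sigma_i)=f_i$, where $\gamma\le a_i\le L$ and $a_i$ has modulus $\varpi_i$. Suppose that
\[
\sup_i\|\sigma_i\|_{L^{r_0}(B_1)}<\infty,\qquad D(f_i;B_1)+\varpi_i(1)\to0.
\]
Then a subsequence of $\sigma_i$ converges in $L^1(B_{1/2})$ to $A(\omega)$, where $\omega$ is $p$-harmonic in $B_{1/2}$.
\end{proposition}

\subsubsection{General setting}
We write $B=B_{1/2}$ and pass to subsequences freely. Thus $a_i$ converges uniformly to a constant, and $f_i=\delta F_i$ with $[F_i]_{B_1}+\|F_i\|_{L^1}\to0$. It suffices to prove that
\begin{equation}\label{goal}
\sigma_i\text{ converges in measure in }B\text{ to a form in }L^q_{loc}(B).
\end{equation}
Indeed, $\sigma_i$ and $\omega_i$ are equi-integrable, so both then converge in $L^1(B)$ and the equations pass to the limit. Below, $\eta\in C_c^\infty(B)$ satisfies $0\le\eta\le1$.

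\subsubsection{Proof under (H1)}
Here $1<q<2$.

\smallskip\noindent\textbf{Step 1: The dual potential.}
The $1$-form $H_i=*(a_i\sigma_i)$ is an $N\times n$ matrix field, and $d\omega_i=0$ reads
\begin{equation}\label{dual}
\operatorname{div}\big(a_i^{1-q}|H_i|^{q-2}H_i\big)=0.
\end{equation}
Apply Lemma \ref{split} to $a_i\sigma_i$ with $\eps_i\to0$. We omit the index $i$ on $P_*$, $P_m$ and $G_m$. Then
\[
H_i=\nabla\phi_i+*\Big(P_*+\sum_mP_m\Big),\qquad\phi_i\in W^{1,q}(B;\R^N),\quad(\phi_i)_B=0.
\]
Put $\Gamma_i=\sum_mG_m$ and $W_i=\sum_m2^{-m}G_m$. Then $W_i+|\nabla W_i|\le2\Gamma_i$ and $\|\Gamma_i\|_{L^1}\le c\eps_i$. In particular $H_i-\nabla\phi_i\to0$ in $L^1(B)$. So we may assume that $\phi_i\to\phi$ in $L^1(B)$ and $H_i\rightharpoonup\nabla\phi$ in $L^{r_0}(B)$.

We may also assume that $H_i$ generates a Young measure $\nu_x$; see \cite{Mu}. Let
\[
\mathcal E(x)=\int|Y|^q\,d\nu_x(Y)\in[0,\infty],\qquad J(x)=\int|Y|^{q-1}\,d\nu_x(Y).
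\]
Then $|H_i|^{q-1}\rightharpoonup J$ in $L^1(B)$. By Jensen's inequality, $|\nabla\phi|^q\le\mathcal E$ and $J\le\mathcal E^{(q-1)/q}$.

\smallskip\noindent\textbf{Step 2: Choice of a shift.}
Since $W_i\ge2^{-m}G_m$ and $s>q-1$, Minkowski's inequality gives
\[
\Big(\int_B\Gamma_i^qW_i^{1-q}\Big)^{1/q}\le\sum_m\Big(2^{m(q-1)}\int G_m\Big)^{1/q}\le c\,\eps_i^{1/q}.
\]
Fix a unit vector $\mathbf e\in\R^N$. As $q-1<1$, we have $\int_0^1|y-\tau W\mathbf e|^{1-q}\,d\tau\le cW^{1-q}$ for all $y\in\R^N$ and $W>0$. By Fubini's theorem there is $\tau_i\in[0,1]$ such that $\psi_i=\phi_i-\tau_iW_i\mathbf e$ satisfies
\[
\int_B\Gamma_i^q\big(|\psi_i|^{1-q}+|\psi_i-\phi|^{1-q}\big)\le c\,\eps_i.
\]
We may assume $\psi_i\to\phi$ a.e. Let $Z_i=H_i-\nabla\psi_i$, so that $|Z_i|\le|P_*|+c\Gamma_i$. Since $\min\{1,t\}\le t^{q-1}$, for every $\ell>0$ we obtain
\begin{equation}\label{error}
\int_B|Z_i|^q\min\Big\{1,\frac\ell{|\psi_i-\chi|}\Big\}\to0\qquad\text{for }\chi=0\text{ and for }\chi=\phi.
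\end{equation}

\smallskip\noindent\textbf{Step 3: Truncation.}
We claim that
\begin{equation}\label{truncated}
\int_{\{|\phi-\chi|<\ell\}}\eta\,\mathcal E\le\int\eta|\nabla\chi|^q+c\int J\min\{|\phi-\chi|,\ell\}\,|\nabla\eta|
\end{equation}
for $\chi=0$, and also for $\chi=\phi$ provided $\phi\in W^{1,q}_{loc}(B)$.

Let $T(y)=y\min\{1,\ell/|y|\}$, $S_i=\{|\psi_i-\chi|\le\ell\}$ and $Y_i=Z_i+\nabla\chi$. Then $\nabla T(\psi_i-\chi)=\Pi_i(H_i-Y_i)$. The matrix $\Pi_i$ is symmetric, equals the identity on $S_i$, and satisfies $0\le\Pi_i\le\min\{1,\ell/|\psi_i-\chi|\}$. Testing \eqref{dual} with $\eta T(\psi_i-\chi)$ gives
\begin{equation}\label{tested}
\int\eta\,a_i^{1-q}X_i\le c\int|H_i|^{q-1}\min\{|\psi_i-\chi|,\ell\}\,|\nabla\eta|,
\end{equation}
where $X_i=|H_i|^{q-2}\langle H_i,\Pi_i(H_i-Y_i)\rangle$. The right-hand side converges to the last term of \eqref{truncated}.

On $S_i$, convexity gives $X_i\ge(|H_i|^q-|Y_i|^q)/q$. Off $S_i$ we have $X_i\ge-\|\Pi_i\||Y_i|^q$. This is clear if $|H_i|\le|Y_i|$. Otherwise it follows from $q\le2$ and $\langle H_i,\Pi_i(H_i-Y_i)\rangle\ge-\frac14\langle Y_i,\Pi_iY_i\rangle$. By \eqref{error}, and since $|B\setminus S_i|\to0$ when $\chi=\phi$,
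\[
\int_{B\setminus S_i}\eta\|\Pi_i\||Y_i|^q\to0,\qquad\int_{S_i}\eta|Y_i|^q\to\int\eta|\nabla\chi|^q.
\]
Lower semicontinuity for Young measures bounds the left-hand side of \eqref{truncated} by $\liminf\int_{S_i}\eta|H_i|^q$. As $a_i$ tends uniformly to a constant, \eqref{tested} yields \eqref{truncated}.

\smallskip\noindent\textbf{Step 4: The limit has finite energy.}
Suppose $J|\phi|^t\in L^1_{loc}(B)$ for some $t\in[0,1)$. This is true for $t=0$. Fix a ball $B'\Subset B$. For $\ell\ge1$, \eqref{truncated} with $\chi=0$ gives
\[
\int_{B'\cap\{|\phi|<\ell\}}\mathcal E\le C\ell^{1-t},
\]
with $C$ independent of $\ell$. Sobolev's inequality for $\min\{|\phi|,\ell\}$ then gives
\[
|B'\cap\{|\phi|\ge\ell\}|\le C\ell^{-(q-1+t)\frac n{n-q}}.
\]
By H\"older's inequality and $J\le\mathcal E^{(q-1)/q}$,
\[
\int_{B'\cap\{\ell\le|\phi|<2\ell\}}J\le C\ell^{-t-\frac{q-1+t}{n-q}}.
\]
Summing over dyadic $\ell$, we see that $t$ can be increased by $(q-1)/n$. After finitely many steps, $J|\phi|\in L^1_{loc}(B)$. Letting $\ell\to\infty$ in \eqref{truncated} we get $\mathcal E\in L^1_{loc}(B)$, and hence $\phi\in W^{1,q}_{loc}(B)$.

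\smallskip\noindent\textbf{Step 5: Conclusion.}
Now \eqref{truncated} with $\chi=\phi$ gives $\mathcal E\le|\nabla\phi|^q$. By strict convexity, $\nu_x$ is the Dirac mass at $\nabla\phi(x)$ for a.e.\ $x$. So $H_i\to\nabla\phi$ in measure, which proves \eqref{goal}.\qed

\subsubsection{A refined Kato inequality}
\begin{lemma}\label{kato}
Assume (H2). Let $\omega$ be a smooth, closed, nowhere vanishing $(k+1)$-form and $\sigma=A(\omega)$. Set
\[
e=\frac\sigma{|\sigma|},\qquad\xi=\nabla\log|\sigma|,\qquad\mathsf f=\frac{\delta\sigma}{|\sigma|},\qquad\mathcal Q=|\xi\ip e|^2+\frac1b|\xi\wedge e|^2.
\]
Then
\begin{equation}\label{dedelta}
de=-\tfrac1b\,\xi\wedge e,\qquad\delta e=\xi\ip e+\mathsf f,
\end{equation}
and there are $c_0,c>0$, depending only on $n,k,p$, such that
\begin{equation}\label{coercive}
|\nabla e|^2-|de|^2-|\delta e|^2+\theta\mathcal Q\ge c_0\big(|\nabla e|^2+|\xi|^2\big)-c|\mathsf f|^2.
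\end{equation}
\end{lemma}
\begin{proof}
The product rule for $\omega=|\sigma|^{1/b}e$ and $\sigma=|\sigma|e$ gives \eqref{dedelta}. Let $X=|\xi\ip e|^2$ and $Y=|\xi\wedge e|^2$, so that $X+Y=|\xi|^2$. With $y=\frac2{k+2}$, put
\[
Z_j=dx^j\wedge(\xi\ip e)+y\,dx^j\ip(\xi\wedge e).
\]
The two summands are orthogonal. By \eqref{algebra} and \eqref{dedelta},
\begin{gather*}
\sum_j|Z_j|^2=(n-k)X+(k+2)y^2Y,\qquad\sum_j\xi_j\langle Z_j,e\rangle=X+yY,\\
\sum_j\langle\partial_je,Z_j\rangle=-X-\frac ybY-\langle\mathsf f,\xi\ip e\rangle.
\end{gather*}
We expand $0\le\sum_j|b\,\partial_je+Z_j-\xi_je|^2$ and use $\langle\partial_je,e\rangle=0$. This gives
\[
b^2|\nabla e|^2\ge(2b-n+k+1)X+\Big(\frac4{k+2}-1\Big)Y-2b|\mathsf f||\xi|.
\]
Denote the left-hand side of \eqref{coercive} by $\mathcal K$. It follows that
\[
b^2\mathcal K\ge(p-n+k-b^2\theta')X+\Big(p-4+\frac4{k+2}-b\theta'\Big)Y-c|\mathsf f||\xi|-c|\mathsf f|^2.
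\]
By \eqref{theta}, $\mathcal K\ge c^{-1}|\xi|^2-c|\mathsf f|^2$. Also $\mathcal K\ge|\nabla e|^2-c|\xi|^2-c|\mathsf f|^2$ by \eqref{dedelta}. A convex combination of these two bounds is \eqref{coercive}.
\end{proof}

\subsubsection{Proof under (H2)}
\noindent\textbf{Step 1: Removing the coefficient.}
The form $\Xi_i=a_i\sigma_i-F_i$ is coclosed and bounded in $L^1(B_1)$, and
\[
\delta\sigma_i=\delta(F_i/a_i)-\nabla(1/a_i)\ip\Xi_i.
\]
We have $[F_i/a_i]_{B_1}\to0$. The last term is coclosed, and it tends to zero in $L^1$ because $\operatorname{Lip}(a_i)\to0$. By Lemma \ref{measure}, $D(\delta\sigma_i;B_1)<\eps_i$ with $\eps_i\to0$. We apply Lemma \ref{split} to $\sigma_i$ and drop the index $i$ until Step 5.

\smallskip\noindent\textbf{Step 2: Removing the low parts.}
Let $\lambda_m=2^{m\kappa}$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Set $Q_m=\chi(G_m/\lambda_m)P_m$ and $Q=\sum_mQ_m$. Then
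\begin{equation}\label{high}
|\nabla Q_m|\le c\,2^mG_m\mathbf 1_{\{G_m\ge2\lambda_m\}},
\end{equation}
and
\[
\int_B|P_m-Q_m|^q\le c\lambda_m^{q-1}\int G_m\le c\,\eps\,2^{m(\kappa/b-s)}.
\]
By \eqref{kappa}, $\delta\sigma=\delta(Q+Q')$ in $B$ with $\|Q'\|_{L^q(B)}\le c\eps^{1/q}$.

Let $\tilde\omega$ minimize $\int_B(\frac1p|\tilde\omega|^p-\langle Q,\tilde\omega\rangle)$ among forms such that $\tilde\omega-\omega$ lies in the $L^p$ closure of $dC_c^\infty(B)$. Then $\tilde\omega$ is closed, and $\tilde\sigma=A(\tilde\omega)$ satisfies $\delta\tilde\sigma=\delta Q$. Testing both equations with $\omega-\tilde\omega$ and using $p\ge2$, we get
\begin{equation}\label{comparison}
\|\omega-\tilde\omega\|_{L^p(B)}^{p-1}\le c\|Q'\|_{L^q(B)}\le c\,\eps^{1/q}.
\end{equation}
In particular $\tilde\sigma$ is bounded in $L^1(B)$, uniformly in $i$. Since $Q$ is smooth, Lemma \ref{smooth} applies to $\tilde\omega$. On $\{\tilde\sigma\ne0\}$ we define $e,\xi,\mathsf f,\mathcal Q$ from $\tilde\sigma$ as in Lemma \ref{kato}.

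\smallskip\noindent\textbf{Step 3: A barrier for the high parts.}
Put
\[
v=|\tilde\sigma|^{\theta/2},\qquad g=\eps+\sum_m\big(G_m^{\theta/2}-\lambda_m^{\theta/2}\big)_+,\qquad\Gamma=\sum_m2^mG_m^{\theta/2}\mathbf 1_{\{G_m>\lambda_m\}}.
\]
By \eqref{kappa},
\begin{equation}\label{Gamma}
\|\Gamma\|_{L^2(B)}\le c\sum_m\big(4^m\lambda_m^{\theta-1}\eps\,2^{-ms}\big)^{1/2}\le c\,\eps^{1/2}.
\end{equation}
Clearly $g\le\eps+\Gamma$ and $|\nabla g|\le\Gamma$. At points where $v>g$ and $G_m\ge2\lambda_m$, we have $|\tilde\sigma|\ge G_m/c$. Since $v|\mathsf f|=|\tilde\sigma|^{\theta/2-1}|\delta Q|$, \eqref{high} implies
\begin{equation}\label{barrier}
v|\mathsf f|+|\nabla g|\le c\,\Gamma\qquad\text{a.e.\ on }\{v>g\}.
\end{equation}

\smallskip\noindent\textbf{Step 4: Caccioppoli inequality above the barrier.}
For $\alpha\ge0$ and $\ell\ge1$ let $\Phi(t)=t\min\{t,\ell\}^\alpha$. This function is Lipschitz, and $\Phi\le t\Phi'\le(1+\alpha)\Phi$. Set $w=(v-g)_+$ and $\zeta=\eta^2\Phi(w)^2$. As $g\ge\eps$, the function $\zeta$ is Lipschitz with compact support in $\{\tilde\sigma\ne0\}$. We test the identity $-\Delta e=\delta de+d\delta e$ with $\zeta e$ and use $|e|=1$:
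\[
\int\zeta\big(|\nabla e|^2-|de|^2-|\delta e|^2\big)=\int\langle de,\nabla\zeta\wedge e\rangle-\langle\delta e,\nabla\zeta\ip e\rangle.
\]
On $\{w>0\}$, with $\Phi$ and $\Phi'$ evaluated at $w$,
\[
\nabla\zeta=\theta\zeta^*\xi-2\eta^2\Phi\Phi'\nabla g+2\eta\Phi^2\nabla\eta,\qquad\zeta^*:=\eta^2\Phi\Phi'v\ge\zeta.
\]
By \eqref{dedelta}, the term $\theta\zeta^*\xi$ contributes at most $-\theta\zeta\mathcal Q+\zeta^*|\mathsf f||\xi|$ to the right-hand integrand. Hence \eqref{coercive} gives
\[
c_0\int\zeta\big(|\nabla e|^2+|\xi|^2\big)\le c\int\zeta|\mathsf f|^2+\zeta^*|\mathsf f||\xi|+(|\xi|+|\mathsf f|)\big(\eta^2\Phi\Phi'|\nabla g|+\eta\Phi^2|\nabla\eta|\big).
\]
Each occurrence of $|\xi|$ on the right comes with a factor $\eta\Phi$, so it can be absorbed by Young's inequality. Using $\Phi\le\Phi'v$, and then \eqref{barrier} and \eqref{Gamma}, we obtain
\begin{align*}
\int\eta^2\Phi^2\big(|\nabla e|^2+|\xi|^2\big)&\le c\int\Phi^2|\nabla\eta|^2+c\int_{\{w>0\}}(\Phi')^2\big(v^2|\mathsf f|^2+|\nabla g|^2\big)\\
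&\le c\int\Phi^2|\nabla\eta|^2+c(\alpha,\ell)\,\eps.
\end{align*}
Let $U=\Phi(w)\frac wv\,e$, extended by zero where $w=0$. Since $\nabla v=\frac\theta2v\xi$,
\[
|\nabla U|\le c(\alpha)\big(\Phi(w)(|\nabla e|+|\xi|)+\ell^\alpha|\nabla g|\big).
\]
Therefore
\begin{equation}\label{caccioppoli}
\int\eta^2|\nabla U|^2\le c(\alpha)\int\Phi(v)^2|\nabla\eta|^2+c(\alpha,\ell)\,\eps.
\end{equation}

\smallskip\noindent\textbf{Step 5: Conclusion.}
Take first $\alpha=0$. The functions $v_i$ are bounded in $L^2(B)$ because $\theta<1$. So $U_i$ is bounded in $W^{1,2}_{loc}(B)$. Moreover $|U_i-v_ie_i|\le2g_i$, and $g_i\to0$ in $L^2(B)$ and, for a subsequence, a.e. By Rellich's theorem we may assume that $v_ie_i=|\tilde\sigma_i|^{\theta/2-1}\tilde\sigma_i$ converges in $L^2_{loc}$ and a.e. Thus $\tilde\sigma_i$ converges a.e.\ to some $\sigma$, and $v_i\to v=|\sigma|^{\theta/2}$ in $L^2_{loc}$. By \eqref{comparison}, $\sigma_i\to\sigma$ in measure as well.

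For general $\alpha$ and $\ell$ we have $|U_i|\to\Phi(v)$ a.e., so \eqref{caccioppoli} gives
\[
\int\eta^2|\nabla\Phi(v)|^2\le c(\alpha)\int\Phi(v)^2|\nabla\eta|^2.
\]
Apply Sobolev's inequality and let $\ell\to\infty$. We find that $v^{1+\alpha}\in L^2_{loc}$ implies $v^{1+\alpha}\in L^{2n/(n-2)}_{loc}$. By iteration, every power of $v$ is locally integrable. This proves \eqref{goal}.\qed

\subsection{Excess estimates}
In this subsection $\omega\in L^p(B)$ is closed, $\sigma=A(\omega)$ and $\delta(a\sigma)=f$ in a ball $B$ of radius $\rho$.

\subsubsection{Approximation}
\begin{lemma}\label{approx}
There is a constant $K$ such that for every $\mu>0$ there is $\eps=\eps(\mu)\in(0,1)$ with the following property. Let $z$ be a constant form and $\lambda>0$, and suppose
\[
\fint_B|\sigma-z|^{r_0}\le\lambda^{r_0},\qquad D(f;B)+\varpi(\rho)|z|\le\eps\lambda,\qquad\varpi(\rho)\le\eps.
\]
Then there is a form $\Theta$ with $\|\Theta\|_{\beta,\frac14B}\le K\lambda$ and $\fint_{\frac14B}|\sigma-z-\Theta|\le\mu\lambda$.
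\end{lemma}
\begin{proof}
By scaling let $B=B_1$ and $\lambda=1$. Take any sequence satisfying the hypotheses with $\eps_i\to0$, and put $\Theta_i=\sigma_i-z_i$. It suffices to find a subsequence converging in $L^1(B_{1/4})$ to some $\Theta$ with $\|\Theta\|_{\beta,B_{1/4}}\le K$, where $K$ does not depend on the sequence. If $p>2$ and $z_i$ has a bounded subsequence, this follows from Proposition \ref{compact} and Lemma \ref{homogeneous}.

Suppose next that $p>2$, $|z_i|\to\infty$ and $z_i/|z_i|\to\bar z$. Let $\mathcal Ly=y+(q-2)\langle\bar z,y\rangle\bar z$, which is the derivative of $A^{-1}(y)=|y|^{q-2}y$ at $\bar z$. Define $R_i$ by
\[
|z_i|^{2-q}\big(\omega_i-A^{-1}(z_i)\big)=\mathcal L\Theta_i+R_i.
\]
Since $q\le2$, we have $|R_i|\le c|\Theta_i|$. Also $R_i\to0$ uniformly on $\{|\Theta_i|\le\ell\}$ for each $\ell$. Hence $R_i\to0$ in $L^{r_1}(B_1)$, where we fix $1<r_1<r_0$. If $p=2$ we take $\mathcal L=\mathrm{Id}$ and $R_i=0$, whatever $z_i$ is. In both cases
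\[
d(\mathcal L\Theta_i)=-dR_i,\qquad\delta\Theta_i=\delta S_i,\qquad S_i=\frac{F_i+(a_i(0)-a_i)\sigma_i}{a_i(0)}.
\]
Here $\delta F_i=f_i$, and by the hypotheses we can choose $F_i$ so that $S_i\to0$ in $L^{r_1}(B_1)$.

The operator $\mathcal P\Theta=(d\mathcal L\Theta,\delta\Theta)$ has constant coefficients and injective symbol. Indeed, $\xi\wedge\mathcal Ly=0$ and $\xi\ip y=0$ with $\xi\ne0$ imply $\langle\mathcal Ly,y\rangle=0$, while $\mathcal L\ge q-1$. The standard interior estimate is
\[
\|\Theta\|_{L^{r_1}(B_{1/2})}\le c\|\mathcal P\Theta\|_{W^{-1,r_1}(B_1)}+c\|\Theta\|_{W^{-1,r_1}(B_1)}.
\]
Applied to differences, it shows that a subsequence of $\Theta_i$ converges in $L^{r_1}(B_{1/2})$. The limit solves $\mathcal P\Theta=0$, so it is bounded in $C^1(B_{1/4})$ by a constant depending only on $n,N,k,p$.
\end{proof}

\subsubsection{Reverse H\"older inequality}
\begin{lemma}\label{reverse}
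There is $\eps_1>0$ such that, if $\varpi(\rho)\le\eps_1$, then for every constant form $z$,
\[
\Big(\fint_{\frac12B}|\sigma-z|^r\Big)^{1/r}\le c\fint_B|\sigma-z|+c\,D(f;B)+c\,\varpi(\rho)|z|.
\]
\end{lemma}
\begin{proof}
We use the exit time argument of Acerbi--Mingione \cite{AM}. Let $B=B_1$ and $U=|\sigma-z|$. Then $U\in L^r(B_1)$, as $r<q$. Given $F$ with $\delta F=f$, let
\[
h(y)=\int_{B_1}\frac{|F(y)-F(y')|}{|y-y'|^{n+s}}\,dy',\qquad\Gamma(x)=2^n\int_{B_1}\frac{h(y)\,dy}{|x-y|^{n-s}}+\varpi(1)|z|.
\]
Since $r<\frac n{n-s}$, we have $\|\Gamma\|_{L^r(B_1)}\le c[F]_{B_1}+c\varpi(1)|z|$. Moreover $D(f;B')+\varpi(1)|z|\le\inf_{B'}\Gamma$ for every ball $B'\subset B_1$. Let $\mu>0$ be chosen below, and set $\eps_1=\eps(\mu)$.

Fix $\frac12\le t_1<t_2\le1$ and put
\[
\lambda_0^{r_0}=\Big(\frac{20}{t_2-t_1}\Big)^n\frac1{|B_1|}\int_{B_{t_2}}U^{r_0}.
\]
Let $\lambda>\lambda_0$. For a.e.\ $x\in B_{t_1}$ with $U(x)>\lambda$, there is a largest $\rho_x\le t_2-t_1$ with $\fint_{B(x,\rho_x)}U^{r_0}=\lambda^{r_0}$, and $\rho_x<(t_2-t_1)/20$. By Vitali's lemma we select disjoint balls $B^j$ among these such that the balls $5B^j$ cover almost all such points. Then
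\[
\fint_{20B^j}U^{r_0}\le\lambda^{r_0},\qquad|B^j|\le2\lambda^{-r_0}\int_{B^j\cap\{U>\lambda/2\}}U^{r_0}.
\]
Either $\Gamma>\eps_1\lambda$ throughout $B^j$, or Lemma \ref{approx} applies in $20B^j$. In the second case, $|5B^j\cap\{U>(K+1)\lambda\}|\le\mu|5B^j|$. Summing over $j$,
\[
|B_{t_1}\cap\{U>(K+1)\lambda\}|\le\frac{c\mu}{\lambda^{r_0}}\int_{B_{t_2}\cap\{U>\lambda/2\}}U^{r_0}+c\,|B_1\cap\{\Gamma>\eps_1\lambda\}|.
\]
We multiply by $\lambda^{r-1}$ and integrate over $\lambda>\lambda_0$:
\[
\int_{B_{t_1}}U^r\le c\lambda_0^r+c\mu\int_{B_{t_2}}U^r+c\,\eps_1^{-r}\int_{B_1}\Gamma^r.
\]
Choose $\mu$ with $c\mu\le\frac14$. Interpolating $L^{r_0}$ between $L^1$ and $L^r$, we have, for some $C>0$,
\[
c\lambda_0^r\le\frac14\int_{B_{t_2}}U^r+C(t_2-t_1)^{-C}\|U\|_{L^1(B_1)}^r.
\]
The iteration lemma \cite[Lemma 6.1]{Gi} removes the term $\frac12\int_{B_{t_2}}U^r$. Taking the infimum over $F$ finishes the proof.
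\end{proof}

\subsubsection{Excess decay}
Let $E(B)=\fint_B|\sigma-(\sigma)_B|$.

\begin{proposition}\label{decay}
There are $\tau\in(0,\frac18)$, $\eps_2>0$ and $c$, depending only on $n,N,k,p,\gamma,L$, such that $\varpi(\rho)\le\eps_2$ implies
\begin{equation}\label{excess}
E(\tau B)\le\tfrac12E(B)+c\,D(f;B)+c\,\varpi(\rho)|(\sigma)_B|.
\end{equation}
\end{proposition}
\begin{proof}
Let $z=(\sigma)_B$ and $\mathcal R=D(f;B)+\varpi(\rho)|z|$. For $\mu$ to be chosen, let $\eps_2=\min\{\eps_1,\eps(\mu)\}$ and $\lambda=c_1(E(B)+\mathcal R/\eps(\mu))$. We may assume $0<\lambda<\infty$. By Lemma \ref{reverse}, the hypotheses of Lemma \ref{approx} hold in $\frac12B$ for a constant $c_1$ independent of $\mu$. With $x_0$ the centre of $B$, we get
\[
E(\tau B)\le2\fint_{\tau B}|\sigma-z-\Theta(x_0)|\le c_2(\tau^\beta+\mu\tau^{-n})\lambda.
\]
Choose first $\tau$ and then $\mu$ so that $c_1c_2(\tau^\beta+\mu\tau^{-n})\le\frac12$.
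\end{proof}

\subsection{Proof of Theorem \ref{main}}
\paragraph{Pointwise bound} Let $\rho_m=\tau^mR/2$ and $B^m=B(x,\rho_m)$. Write $E_m=E(B^m)$, $z_m=(\sigma)_{B^m}$ and $\varpi_m=\varpi(\rho_m)$. For a weak solution and small $R_0$, \eqref{excess} gives
\begin{equation}\label{recursion}
E_{m+1}\le\tfrac12E_m+c(D_m+\varpi_m|z_m|),\qquad|z_{m+1}-z_m|\le\tau^{-n}E_m,
\end{equation}
with $D_m=D(f;B^m)$. By Lemma \ref{measure} we may instead take $D_m=\rho_m^{1-n}|f|(\overline{B^m})$. With this second choice, \eqref{recursion} passes to limit solutions, since $A(du_i)\to A(du)$ in $L^1_{loc}$.

With either choice, summing \eqref{recursion} gives
\[
\max_{m\le M}|z_m|+\sum_{m\le M}E_m\le c\big(|z_0|+E_0\big)+c\sum_mD_m+c\Big(\sum_m\varpi_m\Big)\max_{m\le M}|z_m|.
\]
We have $\sum_m\varpi_m\le c\int_0^R\varpi(\rho)\,d\rho/\rho$. So the last term can be absorbed if $R_0$ is small, and it vanishes if $a$ is constant. Therefore
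\begin{equation}\label{summed}
\sup_m|z_m|+\sum_mE_m\le c\fint_{B(x,R)}|\sigma|+c\sum_mD_m.
\end{equation}
If the right-hand side is finite, then $E_m\to0$ and $z_m$ converges. Hence $x$ is a Lebesgue point of $\sigma$, with $\sigma(x)=\lim z_m$. For the second choice of $D_m$ we have $\sum_mD_m\le c\,\mathbf I_1^f(x,R)$. This proves (i).

\paragraph{Continuity} Fix a compact subset of $\Omega$ and a small $R$. Under the hypothesis of (ii), \eqref{summed} bounds $z_m$ and $E_0$ uniformly for $x$ in this set. Moreover $\sum_{m\ge M}(D_m+\varpi_m|z_m|)\to0$ uniformly as $M\to\infty$. By \eqref{recursion}, first $E_M$ and then $\sum_{m\ge M}E_m$ tend to zero uniformly. So the continuous functions $x\mapsto z_m$ converge uniformly to $\sigma$. Hence $\sigma$ and $du=A^{-1}(\sigma)$ are continuous.\qed

\section{Existence and Bourgain--Brezis estimates}
\subsection{A priori estimates}
Let $f$ be a finite coclosed measure on $\R^n$ and $t\in(s,1)$. Hernandez--Spector \cite[Theorem 1.1]{HS} proved that
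\[
\|I_\alpha G\|_{L^{(\frac n{n-\alpha},1)}}\le c\|G\|_{L^1}\qquad\text{if }0<\alpha<n\text{ and }\operatorname{div}G=0.
\]
This extends to measures by mollification. As $k\ge1$, every coefficient of $f$ is a component of a divergence free field. We take $\alpha=1-t$ and use the boundedness of $I_t:L^{(\frac n{n-1+t},1)}\to L^{(\frac n{n-1},1)}$ \cite{ON}. This gives
\begin{equation}\label{linearbb}
\big\|I_t|I_{1-t}f|\big\|_{L^{(\frac n{n-1},1)}}\le c\,|f|(\R^n).
\end{equation}

Put $g=I_{1-t}f$ and $F=dI_2f=dI_{1+t}g$. Then $\delta F=f$, because $\delta f=0$. The kernel of $dI_{1+t}$ is smooth away from the origin and homogeneous of degree $t-n$. So $|F|\le cI_t|g|$, and by \eqref{kernel},
\[
h(y):=\int_{\R^n}\frac{|F(y)-F(y')|}{|y-y'|^{n+s}}\,dy'\le c\,I_{t-s}|g|(y).
\]
With the balls $B^m$ of the previous section, it follows that
\[
\sum_mD(f;B^m)\le\sum_m\rho_m^{s-n}\int_{B^m}h\le c\,I_sh(x)\le c\,I_t|g|(x).
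\]
Let $u$ be a weak solution with $du\in L^p(\R^n)$. We use \eqref{summed} with $D_m=D(f;B^m)$ and let $R\to\infty$. The average of $|\sigma|$ tends to zero, and we obtain \eqref{cancel}. Then \eqref{linearbb} gives \eqref{bb}.

\subsection{Proof of Theorem \ref{existence}}
It remains to construct the solution. Let $\varphi_i$ be a sequence of mollifiers. The form $\tilde F_i=dI_2(f*\varphi_i)$ is smooth, and it lies in $L^{n/(n-1)}$ by \eqref{linearbb}. Multiplying it by a standard cutoff at a large radius $R_i$, we obtain $F_i\in C_c^\infty$. For $f_i=\delta F_i$ and $R_i$ large enough,
\[
\|f_i-f*\varphi_i\|_{L^1}\le\|f*\varphi_i\|_{L^1(|x|>R_i)}+c\|\tilde F_i\|_{L^{n/(n-1)}(|x|>R_i)}\le1/i.
\]
Let $\omega_i$ minimize $\int(\frac1p|\omega|^p-\langle F_i,\omega\rangle)$ over the closed forms in $L^p(\R^n)$. It is a weak solution with datum $f_i$. By the a priori estimates, $\sigma_i=A(\omega_i)$ is bounded in $L^{n/(n-1)}$, and
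\begin{equation}\label{approxbound}
|\sigma_i|\le c_t\,\varphi_i*I_t|I_{1-t}f|+c_t\,I_1|f_i-f*\varphi_i|.
\end{equation}

Fix a ball $B$ and let $e_i(\rho)=\int_BE_i(B(x,\rho))\,dx$, where $E_i$ is the excess of $\sigma_i$. By \eqref{excess}, Lemma \ref{measure} and Fubini's theorem,
\[
e_i(\tau\rho)\le\tfrac12e_i(\rho)+c\rho\|f_i\|_{L^1}.
\]
Hence $\sup_ie_i(\tau^m)\to0$ as $m\to\infty$. Let $\chi_\rho=|B_\rho|^{-1}\mathbf 1_{B_\rho}$. For small $\rho$ we have $\|\sigma_i-\chi_\rho*\chi_\rho*\sigma_i\|_{L^1(\frac12B)}\le e_i(\rho)$. So $(\sigma_i)$ is precompact in $L^1_{loc}$.

Along a subsequence, $\sigma_i\to A(\omega)$ in $L^1_{loc}$ and $\omega_i\to\omega$ in $L^{p-1}_{loc}$. Thus $d\omega=0$ and $\delta A(\omega)=f$. The last term of \eqref{approxbound} tends to zero in measure, so \eqref{cancel} and \eqref{bb} hold for $\omega$. Since $\omega\in L^{(p-1)n/(n-1)}(\R^n)$, linear Hodge theory gives a coclosed $u$ with $du=\omega$ and $\nabla u$ in the same space. By construction, $u$ is a limit solution.\qed

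\section{Failure for small exponents}\label{counter}
We prove Theorem \ref{failure}. It is enough to take $N=1$. Let $m=k+2\ge3$. The hypothesis on $p$ is equivalent to $(q-2)(m-2)>1$. The example is the field of a flat coil in $\R^m$, which turns out to decay more slowly than $|x|^{1-m}$. Slow decay of $q$-harmonic functions in a half-space is known from the study of $q$-harmonic measure \cite{LMTW}, but we give a direct argument. For the basic properties of $q$-harmonic functions, see \cite{HKM}.

\smallskip\noindent\textbf{Step 1: A subsolution.}
Let $\underline\phi=x_m|x|^{-\alpha}$ with $\alpha>1$, and $y=x_m/|x|$. Then $|\nabla\underline\phi|^2=|x|^{-2\alpha}(1+\alpha(\alpha-2)y^2)$, and a computation gives
\[
\frac{\Delta_q\underline\phi}{|\nabla\underline\phi|^{q-2}}=\frac{\alpha y}{|x|^{\alpha+1}}\left[\alpha-m+(q-2)\Big(\alpha-1+\frac{(\alpha-2)(1-y^2)}{1+\alpha(\alpha-2)y^2}\Big)\right].
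\]
For $\alpha=m-1\ge2$ the bracket is at least $(q-2)(m-2)-1>0$. By continuity we can fix $\alpha\in(1,m-1)$ such that $\Delta_q\underline\phi\ge0$ in $\R^m_+=\{x_m>0\}$.

\smallskip\noindent\textbf{Step 2: A $q$-harmonic function.}
Take $\psi\in C_c^\infty(B_3)$ with $0\le\psi\le1$ and $\psi=1$ on $B_2$. For $R\ge4$ let $\phi_R$ be $q$-harmonic in $B_R^+$ with boundary values $\psi$. These functions increase with $R$, are bounded by $1$, and satisfy $\|\nabla\phi_R\|_{L^q}\le\|\nabla\psi\|_{L^q}$. Their limit $\phi$ is $q$-harmonic in $\R^m_+$, has trace $\psi$, and $\nabla\phi\in L^q$.

The function $\phi_4$ is continuous and positive on the closed upper unit hemisphere, so $\phi_4\ge c_0>0$ there. Comparison in $B_R^+\setminus\overline{B_1}$ gives $\phi_R\ge c_0(\underline\phi-R^{1-\alpha})$. Hence $\phi\ge c_0\underline\phi$ for $|x|\ge1$. Since $\phi$ vanishes on the flat boundary outside $B_3$, Poincar\'e's inequality gives
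\begin{equation}\label{slow}
\int_{B_{2\rho}^+\setminus B_\rho}|\nabla\phi|\ge c^{-1}\rho^{m-\alpha}\qquad\text{for }\rho\ge4,\qquad\text{where }m-\alpha>1.
\end{equation}

\smallskip\noindent\textbf{Step 3: The form.}
Extend $\phi$ oddly in $x_m$ and let $H\in L^q(\R^m)$ be its pointwise gradient. By symmetry, $\operatorname{div}(|H|^{q-2}H)=0$ in all of $\R^m$. The extension jumps by $2\psi$ across $\{x_m=0\}$, so
\[
dH=-2\,d\psi\wedge dx^m\,\mathcal H^{m-1}|_{\{x_m=0\}}.
\]
Thus the $(k+1)$-form $\omega=|H|^{q-2}*H\in L^p(\R^m)$ is closed, and $f=\delta A(\omega)=\pm*dH$ is a finite measure with compact support. By \eqref{slow}, $|A(\omega)|=|H|$ does not belong to $L^{m/(m-1)}$. So \eqref{bb} fails when $n=m$.

For any $n\ge m$, pull $\omega$ back by the projection $\R^n\ni x\mapsto\bar x\in\R^m$. This gives a weak solution in $\R^n$, with $\fint_{B(x,R)}|\omega|^p\le cR^{-m}$ and $\mathbf I_1^f(x,\infty)\le c|\bar x|^{1-m}$ for $|\bar x|\ge6$. Suppose either version of \eqref{riesz} held for all solutions and all $R\le R_0$. By dilation it would hold for all $R$. Letting $R\to\infty$ we would get $|H(\bar x)|\le c|\bar x|^{1-m}$ for $|\bar x|\ge6$, which contradicts \eqref{slow}.\qed

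\end{document}
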